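# Robust heterodimensional cycles of all indices for quadratic automorphisms of ℂⁿ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biebler constructed a polynomial automorphism of $\mathbb C^3$, of unknown degree, with a robust heterodimensional cycle, and asked for an explicit degree. We show that the optimal degree is 2. For every $n\ge3$ and every nonzero Jacobian, we give an explicit quadratic automorphism of $\mathbb C^n$ with basic sets of all the indices $1,\dots,n-1$, any two of which form a $C^1$-robust heterodimensional cycle. We deduce that this configuration is open and dense in $\mathrm{Aut}(\mathbb C^n)$, and that every cycle between saddles, of any coindex, can be stabilized in $\mathrm{Aut}(\mathbb C^n)$.

## 1. Introduction

Let $\mathrm{Aut}(\mathbb C^n)$ be the group of holomorphic automorphisms of $\mathbb C^n$, with the topology of locally uniform convergence of maps and their inverses. Let $\mathrm{Aut}_d(\mathbb C^n)$ be the set of polynomial automorphisms of degree at most $d$.

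A *basic set* is a compact, transitive, locally maximal hyperbolic set. Its *index* is the dimension of its unstable bundle (the complex dimension, for holomorphic maps). A *saddle* is a hyperbolic periodic point that is neither a sink nor a source.

Basic sets $K,K'$ of indices $j\ne j'$ form a *heterodimensional cycle*, of *coindex* $|j-j'|$, if $W^u(K)\cap W^s(K')$ and $W^u(K')\cap W^s(K)$ are nonempty. We call the cycle *robust* if the continuations $K(G),K'(G)$ form a cycle for every $C^1$ diffeomorphism $G$ that is sufficiently $C^1$-close to the given map on a suitable compact set. We do not require $G$ to be holomorphic. By the Cauchy estimates, a robust cycle of an automorphism persists on a neighbourhood in $\mathrm{Aut}(\mathbb C^n)$.

In dimension $n\ge 3$, a *full cycle* is a family of basic sets $K_1,\dots,K_{n-1}$, with $K_j$ of index $j$, any two of which form a heterodimensional cycle. It is *robust* if all these cycles are.

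### Previous results

In real dynamics, robust cycles go back to Abraham and Smale [AS]. Bonatti and Díaz [BD2] obtained them by $C^1$ perturbation of cycles of coindex one, using their blenders [BD1]. Li and Turaev [LT] treated higher regularity. Smooth examples of higher coindex appear in [BKR, BR, BDKLP]. Blenders are known in quadratic Hénon-like families of $\mathbb R^3$ [DKS, CKOZ].

For holomorphic automorphisms, persistent *tangencies* were constructed by Buzzard [Bu] in $\mathbb C^2$ and by Biebler [Bi1] in low degree in $\mathbb C^3$. The best result on robust *cycles* that I know of is the following.

**Theorem (Biebler [Bi2]).** *There is a polynomial automorphism of $\mathbb C^3$ with a heterodimensional cycle, between a basic set of index 2 and a saddle of index 1, that persists on a neighbourhood in $\mathrm{Aut}(\mathbb C^3)$.*

The proof uses Runge approximation and gives no bound on the degree. The question of finding an explicit degree is posed in [Bi2].

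### New results

**Theorem 1.** *Let $n\ge3$, and let $(\mathbb K,\omega)$ be $(\mathbb C,i)$ or $(\mathbb R,-1)$. Let $\delta,M\in\mathbb K$ satisfy $\delta\neq0$ and $|M|\ge10^6(1+|\delta|)$. Then the quadratic automorphism*
$$F(z_1,\dots,z_n)=\Big(z_2,\dots,z_n,\ \delta z_1+M\big(z_n-\tfrac{9}{10}\omega z_2\big)\big(z_n-\tfrac{11}{10}\omega z_2-1\big)\Big)$$
*of $\mathbb K^n$ has a robust full cycle $K_1,\dots,K_{n-1}$, with $K_1=\{0\}$.*

The Jacobian $(-1)^{n+1}\delta$ is an arbitrary nonzero constant. For example, the conclusion of Biebler's theorem holds for the volume-preserving map
$$(x,y,z)\longmapsto\big(y,\ z,\ x+10^5(10z-9iy)(10z-11iy-10)\big).$$

Theorem 1 is optimal in the degree, the dimension and the indices.

**Corollary 2.** *Let $j<j'$. There is a nonempty open subset of $\mathrm{Aut}_d(\mathbb C^n)$ whose elements have a heterodimensional cycle of indices $j,j'$ if and only if $d\ge2$ and $1\le j<j'\le n-1$. Moreover, for all $d\ge2$ and $n\ge3$, some regular automorphism of $\mathbb C^n$ of degree exactly $d$ has a robust full cycle.*

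Here *regular* is meant in Sibony's sense: the map and its inverse have disjoint indeterminacy sets in $\mathbb P^n$.

**Theorem 3.** *Let $n\ge3$, let $f\in\mathrm{Aut}(\mathbb C^n)$, and let $p_1,\dots,p_N$ ($N\ge0$) be saddles of $f$. Every neighbourhood of $f$ contains an automorphism $g$ with a robust full cycle whose basic sets contain the continuations of $p_1,\dots,p_N$. If $f$ has constant Jacobian, then $g$ can be chosen polynomial with the same Jacobian.*

Taking $N=0$, the automorphisms with a robust full cycle are open and dense in $\mathrm{Aut}(\mathbb C^n)$. The same holds in the subgroups of polynomial automorphisms and of automorphisms with Jacobian one. Taking $N=2$, every heterodimensional cycle between saddles can be stabilized, whatever its coindex. Unlike [LT], Theorem 3 is not a local bifurcation result: it uses orbits that leave a large ball, and it does not bound the degree of $g$.

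### Method

As $M\to\infty$, the orbits of $F$ in a fixed polydisc split into $n-2$ independent orbits of a system of two affine maps of the line, one contracting and one expanding. This is an anti-integrable limit in the sense of Aubry and Abramovici [AA]. Hampton and Meiss [HM] studied such limits for quadratic maps of $\mathbb R^3$.

Making $j-1$ of the $n-2$ orbits expanding gives a hyperbolic set of index $j$. The connections come from the covering argument for blenders [BD1], applied to all these orbits at once. Delay coordinates, as in Takens' embedding theorem, reduce general perturbations to perturbations of a scalar recurrence.

We use standard hyperbolic theory [KH] freely. Products and sequence spaces carry the supremum norm. Throughout,
$$m=n-2,\qquad \eta=10^{-3},\qquad \varepsilon=5\cdot10^{-5},\qquad \mathcal D=\{y\in\mathbb K:|y|\le4\}.$$

## 2. Two affine maps of the line

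Put $\lambda=0.9\,\omega$, $\mu=1.1\,\omega$, and
$$\varphi_0(y)=\lambda y,\qquad \varphi_1(y)=\mu y+1 .$$
A *pseudo-orbit* with symbols $s_t\in\{0,1\}$ is a sequence satisfying $|y_{t+1}-\varphi_{s_t}(y_t)|\le\eta$.

We use two *blocks*, $\mathsf A=01111$ and $\mathsf B=11110$, whose symbols are applied from left to right. Since $\mu^4=1.4641$, the corresponding compositions are
$$h_{\mathsf A}(y)=\kappa y+b,\qquad h_{\mathsf B}(y)=\kappa y+\lambda b,$$
where
$$\kappa=\lambda\mu^4=1.31769\,\omega,\qquad b=\frac{1-\mu^4}{1-\mu}.$$
Set
$$a=\frac{(1-\lambda)b}{2},\qquad c=\frac{(1+\lambda)b}{2(1-\kappa)},\qquad \zeta(y)=\frac{y-c}{a}.$$
In the coordinate $\zeta$, the maps $h_{\mathsf A}$ and $h_{\mathsf B}$ become $\kappa\zeta+1$ and $\kappa\zeta-1$. Let $y_{\mathsf A}$ be the fixed point of $h_{\mathsf A}$. For both values of $\omega$,
$$|b|<0.32,\qquad 0.2<|a|<0.22,\qquad |\zeta(0)|\le|\zeta(y_{\mathsf A})|=|1-\kappa|^{-1}<0.61 .$$
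Define
$$U=\{y\in\mathbb K:\ |\operatorname{Re}\zeta(y)|\le1.1,\ |\operatorname{Im}\zeta(y)|\le1.5\}.$$
These bounds show that $U$ lies in $\{|y|\le 1\}$ and contains all points within $0.05$ of $0$ or of $y_{\mathsf A}$.

Call a sequence in $\{0,1\}^{\mathbb Z}$ *contracting* if it is identically zero, and *expanding* if it is a concatenation of blocks.

**Lemma 4.**

(a) *A pseudo-orbit along an initial segment of a block, with $|y_0|\le1.1$, stays in $\{|y|\le3.5\}$.*

(b) *A bounded bi-infinite pseudo-orbit with contracting or expanding symbols stays in $\{|y|\le3.5\}$.*

(c) *Let $y_0\in U$ and $|\hat y-y_0|\le\eta$. Choose the block $\mathsf A$ if $\operatorname{Re}(\kappa\zeta(\hat y))\le0$, and $\mathsf B$ otherwise. Then every pseudo-orbit $y_0,\dots,y_5$ along this block has $y_5\in U$.*

*Proof.* During five steps, a pseudo-orbit deviates from the true orbit by at most $(1+1.1+\dots+1.1^4)\eta<0.007$.

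(a) The map $\varphi_0$ does not increase the modulus. The fixed point of $\varphi_1$ has modulus less than $0.68$. So for $|y|\le1.1$ and $0\le l\le4$,
$$|\varphi_1^l(y)|\le0.68+1.4641\cdot1.78<3.3 .$$

(b) In the contracting case, $\sup|y_t|\le10\eta$. In the expanding case, let $Y$ be the supremum of $|y_t|$ over the starting times of blocks. Then $|\kappa|Y\le Y+0.32+0.007$. Hence $Y\le1.1$, and (a) applies.

(c) Put $w=\kappa\zeta(y_0)$. Then $|\operatorname{Re}w|\le2$, $|\operatorname{Im}w|\le1.45$, and $|w-\kappa\zeta(\hat y)|<0.01$. The chosen sign therefore gives $|\operatorname{Re}(w\pm1)|\le1.01$. Finally, $|\zeta(y_5)-(w\pm1)|\le0.007/0.2=0.035$. ∎

**Lemma 5.** *Let $(s_t)$ be contracting or expanding, let $\alpha_t=\varphi'_{s_t}$, and let $(\beta_t)$ be bounded. Consider bounded solutions of*
$$\xi_{t+1}=\alpha_t\xi_t+\beta_t$$
*indexed by $\mathbb Z$, by $t\ge0$, or by $t\le0$.*

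*In the contracting case on $t\ge0$, and in the expanding case on $t\le0$, there is exactly one such solution for each prescribed $\xi_0$, and $\|\xi\|\le2|\xi_0|+30\|\beta\|$.*

*In all other cases there is exactly one such solution, and $\|\xi\|\le30\|\beta\|$.*

*Proof.* In the contracting case, a product of $l$ consecutive multipliers has modulus $0.9^l$, and $\sum_{l\ge0}0.9^l=10$. Solve forwards, from time $0$ or from $-\infty$.

In the expanding case, $l$ consecutive symbols include at most $l/5+2$ zeros. So the product of the corresponding multipliers has modulus at least
$$1.1^l\,(9/11)^{l/5+2}=\tfrac{81}{121}|\kappa|^{l/5}\ge\tfrac23\,1.05^l .$$
Solve backwards, from time $0$ or from $+\infty$, and use $\sum_{l\ge1}\frac32\,1.05^{-l}=30$.

When $\xi_0$ is not prescribed, uniqueness holds because nonzero solutions of the homogeneous equation are unbounded. ∎

## 3. Orbits as solutions of a recurrence

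Let $\rho:\mathcal D^n\to\mathbb K$ satisfy $\sup|\rho|\le1$ and $\operatorname{Lip}\rho\le1$. Put $F_\rho=F+(0,\dots,0,\rho)$. For $(z,v)\in\mathcal D^n\times\mathcal D$, let
$$R=\frac{v-\delta z_1-\rho(z)}{M},\qquad \Delta=\varphi_1(z_2)-\varphi_0(z_2)=1+0.2\,\omega z_2 .$$
Then
$$|R|\le5\cdot10^{-6},\qquad \operatorname{Lip}R\le2\cdot10^{-6},\qquad |\Delta|\ge0.2 .$$

The map $e\mapsto R/(\Delta+e)$ is a contraction of $\{|e|\le3\cdot10^{-5}\}$ into itself. Its fixed point $e=e(z,v)$ satisfies $e(e+\Delta)=R$. For two sets of data we have
$$(e-\tilde e)(e+\tilde e+\Delta)=R-\tilde R-\tilde e\,(\Delta-\tilde\Delta). \tag{1}$$
Hence $\operatorname{Lip}e\le(2\cdot10^{-6}+6\cdot10^{-6})/0.19<\varepsilon$.

Put $E_0=-e$ and $E_1=e$. Then $|E_s|\le\varepsilon$, $\operatorname{Lip}E_s\le\varepsilon$, and
$$\big(z_n-\varphi_0(z_2)\big)\big(z_n-\varphi_1(z_2)\big)-R=\prod_{s=0,1}\big(z_n-\varphi_s(z_2)-E_s(z,v)\big). \tag{2}$$
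The left side vanishes exactly when $F_\rho(z)=(z_2,\dots,z_n,v)$. The two factors on the right differ by $\Delta+2e\ne0$.

For $x\in\mathcal D^{\mathbb Z}$, write $X_k=(x_{k-1},x_k,\dots,x_{k+m})\in\mathcal D^n$. By (2), the sequence $(X_k)$ is an orbit of $F_\rho$ if and only if there is $\sigma\in\{0,1\}^{\mathbb Z}$ such that, for all $k$,
$$x_{k+m}=\varphi_{\sigma_k}(x_k)+E_{\sigma_k}(x_{k-1},\dots,x_{k+m+1}). \tag{3}$$
This *itinerary* $\sigma$ is unique.

The *strands* of a sequence are its $m$ subsequences indexed by $r+m\mathbb Z$, for $0\le r<m$. For $1\le j\le n-1$, let $\Sigma_j^0$ be the set of $\sigma$ such that:

- for $r<j-1$, the strand $(\sigma_{r+tm})_t$ is a concatenation of blocks starting at the times $t\in5\mathbb Z$;
- the other strands are identically zero.

Let $S$ be the shift. Then $S^{5m}$ acts on $\Sigma_j^0$ as the full shift on $2^{j-1}$ symbols. Thus
$$\Sigma_j=\bigcup_{0\le k<5m}S^k\Sigma_j^0$$
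is a compact transitive subshift. Each of its elements has $j-1$ expanding strands, and its other strands are contracting. Let $\tau^j\in\Sigma_j^0$ be the periodic element in which every block is $\mathsf A$.

**Lemma 6.** *For each $\sigma\in\Sigma_j$, equation (3) has a unique solution $x(\sigma,\rho)\in\mathcal D^{\mathbb Z}$. It has the following properties.*

(a) *Its norm is at most $3.5$, and it is within $30\varepsilon$ of the bounded solution of $y_{k+m}=\varphi_{\sigma_k}(y_k)$.*

(b) *It depends continuously on $\sigma$ in the product topology, and $\|x(\sigma,\rho)-x(\sigma,0)\|\le\sup|\rho|$.*

(c) *If $x\in\mathcal D^{\mathbb Z}$ solves (3) with an itinerary that agrees with $\sigma$ for $k\ge0$, then $x_k-x_k(\sigma,\rho)\to0$ as $k\to+\infty$. The same holds with $k<0$ and $k\to-\infty$.*

*Proof.* Given $x\in\mathcal D^{\mathbb Z}$, apply Lemma 5 on each strand. This gives a unique bounded sequence $y$ with
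$$y_{k+m}=\varphi_{\sigma_k}(y_k)+E_{\sigma_k}(x_{k-1},\dots,x_{k+m+1}).$$
By Lemma 4(b), $\|y\|\le3.5$. By Lemma 5, the map $x\mapsto y$ is $30\varepsilon$-Lipschitz. The contraction principle gives existence and uniqueness, and the same two lemmas give (a).

Continuity in $\sigma$ follows from uniqueness and the compactness of $\mathcal D^{\mathbb Z}$. By (1), replacing $\rho$ with $0$ changes $E_s$ by at most $\varepsilon\sup|\rho|$. So the fixed point moves by at most $\frac{30\varepsilon}{1-30\varepsilon}\sup|\rho|$. This proves (b).

If (c) failed, we could shift along times at which the difference stays away from zero and pass to a limit. This would give two different solutions in $\mathcal D^{\mathbb Z}$ with the same itinerary in $\Sigma_j$. ∎

## 4. The hyperbolic sets

In this section $\rho=0$. Let $\Lambda_j$ be the set of points $X_0$ associated with the solutions $x(\sigma,0)$, $\sigma\in\Sigma_j$. A point determines its orbit, and hence its itinerary. So $F|_{\Lambda_j}$ is topologically conjugate to $S|_{\Sigma_j}$. Let $P_j\in\Lambda_j$ be the periodic point corresponding to $\tau^j$. Note that $\Lambda_1=\{0\}$.

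**Proposition 7.** *The set $\Lambda_j$ is hyperbolic of index $j$.*

*Proof.* Along an orbit in $\Lambda_j$, exactly one factor in (2) vanishes at each step. Differentiating (2), we find that the orbits of $DF$ are the sequences $V_k=(\xi_{k-1},\dots,\xi_{k+m})$ satisfying
$$\xi_{k+m}=\varphi'_{\sigma_k}\xi_k+\ell_k(\xi_{k-1},\dots,\xi_{k+m+1}). \tag{4}$$
Here $\ell_k$ is the differential of $E_{\sigma_k}$, so $\|\ell_k\|\le\varepsilon$. Lemma 5 and the contraction principle give three facts.

1. The only bounded solution of (4) on $\mathbb Z$ is zero.
2. The bounded sequences $(\xi_k)_{k\ge-1}$ satisfying (4) for $k\ge0$ are freely parametrized by $\xi_{-1}$ and by those $\xi_r$, $0\le r<m$, whose strand is contracting. These are $n-j$ parameters.
3. The bounded sequences $(\xi_k)_{k\le m}$ satisfying (4) for $k<0$ are freely parametrized by $\xi_m$ and by those $\xi_r$, $0\le r<m$, whose strand is expanding. These are $j$ parameters.

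In facts 2 and 3, we have $\|\xi\|\le2|V_0|+30\varepsilon\|\xi\|$, and so $\|\xi\|\le3|V_0|$.

Let $\mathcal E^s$ and $\mathcal E^u$ consist of the tangent vectors with bounded forward orbit and bounded backward orbit, respectively. They are invariant, have dimensions $n-j$ and $j$, and are complementary by fact 1. Moreover, $|DF^kV|\le3|V|$ for $V\in\mathcal E^s$ and $k\ge0$.

We claim that for some $N\ge1$, we have $|DF^NV|\le|V|/2$ for all $V\in\mathcal E^s$. Otherwise, for each $N$ there is a unit vector in $\mathcal E^s$ whose $N$-th image $W_N$ has norm greater than $1/2$. We have $|DF^kW_N|\le3$ for all $k\ge-N$. Since $\Lambda_j$ is compact, a subsequence of $(W_N)$ converges to a nonzero vector with bounded full orbit. This contradicts fact 1.

Thus $\mathcal E^s$ is uniformly exponentially contracted. The same argument applies to $\mathcal E^u$ and $F^{-1}$. ∎

To obtain locally maximal sets, we use the following known fact.

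**Lemma 8.** *A compact zero-dimensional hyperbolic set on which the dynamics is chain transitive is contained in a basic set.*

*Proof.* By a theorem of Anosov [An], a compact zero-dimensional hyperbolic set is contained in a locally maximal hyperbolic set $L$. By shadowing and spectral decomposition, the chain recurrent set of the restriction to $L$ is a finite disjoint union of basic sets. A chain transitive subset lies in one of them. ∎

We fix basic sets $K_j\supset\Lambda_j$, with $K_1=\{0\}$. The index of $K_j$ is $j$.

## 5. The connections

**Proposition 9.** *Let $\rho$ be as in Section 3, and let $1\le j,j'\le n-1$. There is a solution $x\in\mathcal D^{\mathbb Z}$ of (3) whose itinerary agrees with $\tau^j$ for $k<0$ and with an element of $\Sigma^0_{j'}$ for $k\ge0$.*

*Proof.* **Step 1: a truncated graph transform.** Let $\pi:\mathbb K\to\mathcal D$ be the nearest-point retraction. It is 1-Lipschitz. For $z,z'\in\mathcal D^n$ and $s\in\{0,1\}$, write $z\to_s z'$ if
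$$z'=(z_2,\dots,z_n,v)\qquad\text{and}\qquad z_n=\pi\big(\varphi_s(z_2)+E_s(z,v)\big).$$

A *curve* is a graph $\Gamma=\{(\gamma(u),u):u\in\mathcal D\}$, where $\gamma:\mathcal D\to\mathcal D^{n-1}$ is $2\varepsilon$-Lipschitz. Since $\mathcal D$ has diameter 8 and $16\varepsilon<\eta$,
$$\text{each of the first } n-1 \text{ coordinates varies by less than }\eta\text{ on a curve.} \tag{5}$$

Fix a curve $\Gamma$ and a symbol $s$. For each $v\in\mathcal D$, the self-map
$$u\longmapsto\pi\big(\varphi_s(\gamma_2(u))+E_s(\gamma(u),u,v)\big)$$
of $\mathcal D$ has Lipschitz constant at most $2.2\varepsilon+\varepsilon<1/2$. It is also $\varepsilon$-Lipschitz in $v$. So it has a unique fixed point $u(v)$, which is $2\varepsilon$-Lipschitz in $v$. Hence the set
$$T_s\Gamma=\{z':\ z\to_s z'\text{ for some }z\in\Gamma\}$$
is again a curve: it is the graph of
$$v\longmapsto\big(\gamma_2(u(v)),\dots,\gamma_{n-1}(u(v)),u(v)\big).$$
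Each point of $T_s\Gamma$ has a unique predecessor in $\Gamma$, which depends continuously on that point.

**Step 2: choice of the symbols.** Let $p=x(\tau^j,\rho)$, and fix $N\ge1$. Let $\Gamma_{-N}$ be the curve with constant $\gamma$ through $(p_{-N-1},\dots,p_{-N+m})$. Define $\Gamma_{k+1}=T_{\sigma_k}\Gamma_k$, choosing the symbols as follows.

For $k<0$, take $\sigma_k=\tau^j_k$. Then $(p_{k-1},\dots,p_{k+m})\in\Gamma_k$ for $-N\le k\le0$.

For $k\ge0$, write $k=r+tm$ with $0\le r<m$.

- If $r\ge j'-1$, take $\sigma_k=0$.
- If $r<j'-1$ and $t\in5\mathbb Z$, let $\hat y$ be the second coordinate of some point of $\Gamma_k$. Let $\sigma_k\sigma_{k+m}\cdots\sigma_{k+4m}$ be the block that Lemma 4(c) assigns to $\hat y$.

This is well defined, because $\Gamma_k$ depends only on the symbols at times before $k$.

An inverse limit of nonempty compact spaces is nonempty. So there are points $X_k\in\Gamma_k$, for $k\ge-N$, with $X_k\to_{\sigma_k}X_{k+1}$. Write $X_k=(x_{k-1},\dots,x_{k+m})$. For $k\ge -N$, the sequence $x$ satisfies (3) with $\pi$ applied to the right side.

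**Step 3: the truncation has no effect.** By (5), we have $|x_k-p_k|\le\eta$ for $-N-1\le k<m$. For $-N\le k<0$ this gives $|x_{k+m}|<4$. Since $\pi$ sends points outside $\mathcal D$ to its boundary, (3) holds for these $k$.

Let $0\le r<m$. By Lemma 6(a), $p_r$ is within $30\varepsilon$ of $0$ or of $y_{\mathsf A}$. Since $30\varepsilon+\eta<0.05$, we get $x_r\in U$. We now argue by induction along the strand through $r$.

Suppose $r\ge j'-1$. If $|x_k|\le1$, then the right side of (3) has modulus at most $0.9+\varepsilon<1$. So (3) holds at $k$, and $|x_{k+m}|\le1$.

Suppose $r<j'-1$, and let $k$ be the start of a block with $x_k\in U$. At each of the five steps of this block, the right side of (3) extends a pseudo-orbit starting at $x_k$. By Lemma 4(a) it has modulus at most $3.5$, so $\pi$ fixes it. Also, $|\hat y-x_k|\le\eta$ by (5). Lemma 4(c) now gives $x_{k+5m}\in U$.

Thus (3) holds for all $k\ge-N$.

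**Step 4: passage to the limit.** Let $N\to\infty$, and pass to a subsequence along which every $x_k$ and every $\sigma_k$ converges. The limit solves (3) on $\mathbb Z$. Its itinerary has the required form because $\Sigma^0_{j'}$ is compact. ∎

## 6. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Let $G$ be a diffeomorphism that is $C^1$-close to $F$ on a sufficiently large ball. Let $\mathrm{pr}$ denote the first coordinate, and put
$$\Phi_G=(\mathrm{pr},\ \mathrm{pr}\circ G,\ \dots,\ \mathrm{pr}\circ G^{n-1}).$$
We have $\Phi_F=\mathrm{id}$. Thus $\Phi_G$ is $C^1$-close to the identity on the convex set $\mathcal P=\{|z|\le6\}$. So it is injective on $\mathcal P$, and it has an inverse $\Psi:\mathcal D^n\to\mathcal P$ that is $C^1$-close to the identity.

By the definition of $\Phi_G$, the first $n-1$ components of $\Phi_G\circ G\circ\Psi$ are exactly $z_2,\dots,z_n$. Hence this map equals $F_\rho$ for some $C^1$-small function $\rho$. In particular, $\rho$ satisfies the assumptions of Section 3.

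Suppose that $z$ and $F_\rho(z)$ lie in $\mathcal D^n$. The point $G(\Psi(z))$ is close to $F_\rho(z)$, so it lies in $\mathcal P$. Injectivity gives $G(\Psi(z))=\Psi(F_\rho(z))$. Therefore $\Psi$ sends orbits of $F_\rho$ in $\mathcal D^n$ to orbits of $G$.

For $\sigma\in\Sigma_j$, Lemma 6(b) shows that the $G$-orbit obtained from $x(\sigma,\rho)$ is uniformly close to the $F$-orbit obtained from $x(\sigma,0)$. By uniqueness of shadowing, it is the hyperbolic continuation of that orbit. Proposition 9 and Lemma 6(c) now give
$$W^u(P_j(G))\cap W^s(\Lambda_{j'}(G))\ne\emptyset\qquad(1\le j,j'\le n-1). \tag{6}$$
Since $P_j(G)\in\Lambda_j(G)\subset K_j(G)$, the theorem follows. ∎

*Proof of Corollary 2.* The conditions are sufficient by Theorem 1.

They are also necessary. An affine map has constant derivative, so all its hyperbolic sets have the same index. A basic set of index $0$ or $n$ is a periodic sink or source. It equals its own unstable or stable set, so it cannot belong to a heterodimensional cycle.

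For the last assertion, take $t\neq0$ small and let
$$G_t(z)=F(z)+t\,(0,z_2^d,\dots,z_n^d).$$
This map has degree $d$. The equation $G_t(z)=w$ is solved successively by
$$z_2=w_1,\qquad z_{l+1}=w_l-tz_l^d\quad(2\le l\le n-1),$$
$$z_1=\delta^{-1}\big(w_n-tz_n^d-M(z_n-\lambda z_2)(z_n-\mu z_2-1)\big).$$
So $G_t$ is a polynomial automorphism, and it has a robust full cycle by Theorem 1.

Since $t\ne0,-M$, the part of degree $d$ of $G_t$ vanishes only on the line $z_2=\dots=z_n=0$. The formulas above show that the top-degree part of $G_t^{-1}$ is $(Cw_1^{d^{n-1}},0,\dots,0)$ with $C\ne0$. In the hyperplane at infinity, the indeterminacy sets are therefore $\{[1:0:\dots:0]\}$ and $\{w_1=0\}$. They are disjoint. ∎

## 7. Density and stabilization

We insert a distant copy of $F$ into a given automorphism and connect the given saddles to it. Andersén–Lempert theory has been used before to create transverse intersections of invariant manifolds; see Arosio and Lárusson [AL].

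An open subset of $\mathbb C^n$, not necessarily connected, is *Runge* if polynomials are dense in its holomorphic functions. We use the following form of the Andersén–Lempert theorem, due to Forstnerič and Rosay [FR, Theorem 1.1 and Erratum]; see also [FK, Theorem 1.1].

**Theorem (Andersén–Lempert, Forstnerič–Rosay).** *Let $\Omega\subset\mathbb C^n$ be open, with $n\ge2$. Let $\Theta_t:\Omega\to\mathbb C^n$, $t\in[0,1]$, be a smooth isotopy of injective holomorphic maps with $\Theta_0=\mathrm{id}$ and every $\Theta_t(\Omega)$ Runge. Then $\Theta_1$ is a locally uniform limit of automorphisms of $\mathbb C^n$.*

*If moreover $\Omega$ is pseudoconvex, $H^{n-1}(\Omega,\mathbb C)=0$, and all $\Theta_t$ have Jacobian one, then these automorphisms can be chosen to be compositions of additive shears.*

Truncating the Taylor series of the shears, we may take the automorphisms in the second part to be polynomial with Jacobian one. The next lemma is a standard consequence (compare [FR, §2]). We prove it because we need the polynomial version.

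**Lemma 10.** *Let $Z_1,\dots,Z_q\subset\mathbb C^n$, $n\ge2$, be pairwise disjoint closed balls or points. Let $h_1,\dots,h_q\in\mathrm{Aut}(\mathbb C^n)$ be such that the sets $h_l(Z_l)$ are pairwise disjoint. Suppose that $\bigcup Z_l$ and $\bigcup h_l(Z_l)$ are polynomially convex.*

*Then there is a sequence of automorphisms that converges uniformly to $h_l$ on a neighbourhood of $Z_l$, for every $l$. If all $h_l$ have the same constant Jacobian $J$, these automorphisms can be chosen polynomial with Jacobian $J$.*

*Proof.* We use the following observation.

(∗) If a finite disjoint union of open sets $\bigsqcup V_l$ is Runge, and each $V_l'\subset V_l$ is Runge, then $\bigsqcup V'_l$ is Runge.

Indeed, first approximate a given function by a polynomial on each $V'_l$. Then approximate the resulting piecewise polynomial function on $\bigsqcup V_l$.

A polynomially convex compact set has a basis of Runge neighbourhoods, and the image of a ball under an automorphism is Runge. By (∗), we can choose open balls $\Omega_l\supset Z_l$, with centres $c_l$, such that $\Omega=\bigsqcup\Omega_l$ and $\bigsqcup h_l(\Omega_l)$ are disjoint unions and are Runge.

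Write $h_l(c_l+z)=h_l(c_l)+L_lk_l(z)$, with $L_l$ linear, $k_l(0)=0$ and $Dk_l(0)=I$. Choose smooth paths $c_l(t)$ from $c_l$ to $h_l(c_l)$ that are pairwise distinct at each time. Choose smooth paths $L_l(t)$ in $\mathrm{GL}_n(\mathbb C)$ from $I$ to $L_l$. For $0\le t\le1$ and $0<s\le1$, define on $\Omega_l$
$$\Theta_{t,s}(c_l+z)=c_l(t)+L_l(t)\,\frac{k_l(tsz)}{t},$$
where the quotient means $sz$ when $t=0$. On each $\Omega_l$, this is the restriction of an automorphism.

Let $(t,s)$ follow the polygonal path
$$(0,1)\to(0,s_0)\to(1,s_0)\to(1,1),$$
parametrized smoothly by stopping at the corners. This joins the identity to the map equal to $h_l$ on each $\Omega_l$.

On the first and third segments, $\Theta_{t,s}$ is injective and has Runge image by (∗). For the second segment, note that for each $t$ some linear form separates the points $c_l(t)$. By compactness, if $s_0$ is small, then for each $t$ some linear form maps the sets $\Theta_{t,s_0}(\Omega_l)$ into disjoint discs. The preimage of the union of these discs is Runge, so (∗) applies again. The theorem above gives the first assertion.

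If all the Jacobians equal $J=e^\theta$, choose $L_l(t)$ with determinant $e^{t\theta}$. This is possible because $\mathrm{SL}_n(\mathbb C)$ is connected. The maps $s^{-1}e^{-t\theta/n}\Theta_{t,s}$ then have Jacobian one, and $\Omega$ is a disjoint union of balls. Apply the second part of the theorem, and multiply the approximating maps by $e^{\theta/n}$. ∎

*Proof of Theorem 3.* Take $F$ as in Theorem 1 with $\mathbb K=\mathbb C$. If $f$ has constant Jacobian, choose $F$ with the same Jacobian. Let $j_l$ be the index of $p_l$. Choose a closed ball $B$ so large that:

- its interior contains the orbits of the $p_l$ and the sets $\Lambda_j$;
- property (6) holds for all diffeomorphisms sufficiently $C^1$-close to $F$ on $B$;
- every automorphism sufficiently close to $f$ on $B$ lies in the prescribed neighbourhood of $f$.

The last condition can be met because uniform convergence to $f$ on $B$ implies uniform convergence of the inverses on compact subsets of $f(\operatorname{int}B)$.

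**Step 1: exit and entry points.** Let $O\subset\operatorname{int}B$ be a saddle orbit of an automorphism $h$. An *exit point* is a point of $W^u(O)\setminus B$ all of whose negative iterates lie in $B$. An *entry point* is a point of $W^s(O)\setminus B$ all of whose positive iterates lie in $B$.

The unstable manifold of a saddle of index $j$ is a nonconstant holomorphic image of $\mathbb C^j$, so it is unbounded. Thus $W^u(O)\setminus B$ is uncountable. Each of its points has an exit point in its backward orbit, so there are uncountably many exit points. The same holds for entry points.

For each $l$, choose an exit point $u_l$ and an entry point $v_l$ for the $f$-orbit of $p_l$. Likewise choose an exit point $u_l'$ and an entry point $v_l'$ for the $F$-orbit of $P_{j_l}$. We take all these points distinct.

**Step 2: gluing.** Conjugate $F$ by a large translation, keeping the notation $F,\Lambda_j,P_j,u'_l,v'_l$ for the translated objects. Let $B'$ be the translate of $B$. We may assume that the sets
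$$B\cup f(B)\cup\{u_l,f(v_l)\}_l\qquad\text{and}\qquad B'\cup F(B')\cup\{u'_l,F(v'_l)\}_l$$
lie in two disjoint closed balls.

Define a map $\Theta$ near $Z=B\cup B'\cup\{u_l,u_l'\}_l$ as follows.

- Near $B$, let $\Theta=f$. Near $B'$, let $\Theta=F$.
- Near $u_l$, let $\Theta$ be an affine automorphism sending $u_l$ to $F(v_l')$. Choose it to send the unstable manifold of $f$ through $u_l$ to a manifold transverse to the stable manifold of $F$ at $F(v'_l)$.
- Near $u'_l$, let $\Theta$ be an affine automorphism sending $u'_l$ to $f(v_l)$. Choose it to send the unstable manifold of $F$ through $u'_l$ to a manifold transverse to the stable manifold of $f$ at $f(v_l)$.

The manifolds involved have complementary dimensions $j_l$ and $n-j_l$. So these affine maps exist, with any prescribed nonzero Jacobian. We give them the Jacobian of $F$.

The images of the components of $Z$ are pairwise disjoint, because $v_l\notin B$ and $v'_l\notin B'$. Two polynomially convex compact sets lying in disjoint closed balls have polynomially convex union, and adding finitely many points preserves polynomial convexity. Hence $Z$ and $\Theta(Z)$ are polynomially convex.

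Lemma 10 gives automorphisms $g_\nu$ converging to $\Theta$ near $Z$. If $f$ has constant Jacobian, they can be chosen polynomial with that Jacobian.

**Step 3: the basic sets.** Let $g=g_\nu$ with $\nu$ large. Then $g$ lies in the prescribed neighbourhood of $f$. Moreover, (6) holds for $g$ and for all diffeomorphisms $C^1$-close to $g$ on $B'$.

By construction, $\Theta$ has transverse heteroclinic orbits in both directions between the orbits of $p_l$ and $P_{j_l}$, and these heteroclinic orbits lie in $Z$. Each is determined by local invariant manifolds and finitely many iterates. So they persist for $g$ when $\nu$ is large.

For each $j$, take the union of $\Lambda_j(g)$, the orbits of those $p_l(g)$ with $j_l=j$, and the corresponding heteroclinic orbits. This union is compact and chain transitive. It is hyperbolic because the connections are transverse. It is zero-dimensional, being the union of a zero-dimensional compact set and a countable set. By Lemma 8, it lies in a basic set $\widehat K_j$, which has index $j$.

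The continuation of $\widehat K_j$ to a nearby map $G$ contains $\Lambda_j(G)$. By (6), the sets $\widehat K_1,\dots,\widehat K_{n-1}$ form a robust full cycle, and they contain all the points $p_l(g)$. ∎
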